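\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nor}{\mathcal{N}}
\newcommand{\pre}{\mathcal{P}}
\newcommand{\bp}{\boldsymbol{\Pi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\restriction}

\title{Rearranging the digits of normal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pre(b)$ be the set of maps $\tau$ of the natural numbers such that $x_{\tau(0)}x_{\tau(1)}\cdots$ is normal to base $b$ whenever $x_0x_1\cdots$ is. A classical theorem of T.~Kamae and B.~Weiss describes the increasing maps in $\pre(b)$. We describe all the injective ones, and in particular all permutations of the digit positions which preserve normality. The answer is the same in every base. It involves a zero entropy condition which, unlike in the increasing case, cannot be replaced by the same condition on the jumps $\tau(n+1)-\tau(n)$. Once a digit may be read more than once the base matters: $\pre(b+1)$ is a proper subset of $\pre(b)$ for every $b$. Finally, we show that $\pre(b)$ is $\bp^0_3$-complete.
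\end{abstract}

\maketitle

\section{Introduction}

Let $b\ge2$ be an integer and let $\omega=\{0,1,2,\dots\}$. We identify $b$ with $\{0,\dots,b-1\}$ and work with digit sequences $x\in b^\omega$. For a word $w$ of length $k$ put
\[
F_N(w,x)=\frac1N\,|\{n<N\colon x(n)\cdots x(n+k-1)=w\}|.
\]
The sequence $x$ is \emph{$b$-normal} if $F_N(w,x)\to b^{-k}$ for all $k$ and all $w\in b^k$. Write $\nor(b)$ for the set of such sequences. A map $\tau\colon\omega\to\omega$ is an instruction to read, at time $n$, the digit in position $\tau(n)$. The instructions which preserve normality form the set
\[
\pre(b)=\{\tau\in\omega^\omega\colon \forall x\in\nor(b)\ \ x\circ\tau\in\nor(b)\}.
\]

\subsection{Normality preserving selections}

D.~D.~Wall \cite{Wall} proved that $\pre(b)$ contains every increasing arithmetic progression. B.~Weiss \cite{Weiss} and T.~Kamae \cite{Kamae} settled the case of increasing maps: such a map preserves normality exactly when its range has positive lower density and is deterministic, in the sense recalled below. G.~Rauzy \cite{Rauzy} showed that determinism also characterizes the real numbers whose addition preserves normality. C.~Manai \cite{Manai} has recently extended this to absolute normality.

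The Kamae--Weiss theorem has been developed in several directions. V.~Bergelson, T.~Downarowicz and J.~Vandehey \cite{BDV} proved a version for subsets of amenable semigroups. A.~Abrams and T.~Downarowicz \cite{AD} studied its failure for other measures of completely positive entropy. Rules which look at the digits before selecting were studied by V.~N.~Agafonov \cite{Agafonov}, by T.~Kamae and B.~Weiss \cite{KW}, and by O.~Carton and J.~Vandehey \cite{CV}.

None of these results allows the digits to be reordered. We take up the question of which rearrangements preserve normality, which as far as we know has not been answered. Some do and some do not. For example, one may read each interval $[2^j,2^{j+1})$ by taking first its even and then its odd positions. This permutation preserves normality, while its inverse, a riffle shuffle, does not.

\subsection{Determinism and descriptive complexity}

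Let $T$ be the shift. For a sequence $a$ over a finite alphabet and a finite interval $I\subseteq\omega$, put $\mu_{a,I}=|I|^{-1}\sum_{m\in I}\delta_{T^ma}$. We call $a$ \emph{deterministic} if every weak-$*$ limit point of the measures $\mu_{a,[0,N)}$ has entropy zero. A subset of $\omega$ is deterministic if its indicator is. Entropy is measured in bits, and we refer to \cite{Walters} for its basic properties. We use three standard facts.

\begin{itemize}
\item[(D1)] Periodic sequences are deterministic. So is any sequence obtained by a sliding block code from finitely many deterministic sequences.
\item[(D2)] If for every $\epsilon>0$ the set $A$ differs from some deterministic set by a set of upper density less than $\epsilon$, then $A$ is deterministic.
\item[(D3)] Let $A$ be deterministic, $x\in\nor(b)$, $W\subseteq b^L$, and let $f_0,\dots,f_{L-1}$ be distinct integers. Then
\[
|\{m\in A\cap[0,M)\colon (x(m+f_i))_{i<L}\in W\}|=\frac{|W|}{b^L}\,|A\cap[0,M)|+o(M).
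\]
\end{itemize}
The last fact holds because every limit point of the empirical measures of the pair $(\one_A,x)$ is a joining of a zero entropy measure with a Bernoulli measure. By H.~Furstenberg's theorem \cite{Furstenberg}, such a joining is a product.

A subset of a Polish space is $\bp^0_3$ if it is a countable intersection of $F_\sigma$ sets. It is \emph{$\bp^0_3$-complete} if, in addition, every $\bp^0_3$ subset of $2^\omega$ is a continuous preimage of it (see \cite{Kechris}). H.~Ki and T.~Linton \cite{KL} proved that the normal numbers form a $\bp^0_3$-complete set. We will use the theorem of D.~Airey, S.~Jackson and B.~Mance \cite{AJM} that the deterministic sequences form a $\bp^0_3$-complete subset of $2^\omega$. It is phrased there in terms of Rauzy's noise, which vanishes exactly on the deterministic sequences.

\subsection{Results of this paper}

An injective map $\tau$ traces out a simple path on $\omega$. Our criterion concerns this path as an undirected graph.

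\begin{defn}
Let $\tau\colon\omega\to\omega$ be injective. Let $\Gamma_N$ be the set of edges $\{\tau(n),\tau(n+1)\}$ with $n<N$, and let $\Gamma=\bigcup_N\Gamma_N$. For $m\ge1$, let $\langle m\rangle$ be the largest power of $2$ not exceeding $m$. For integers $r,C\ge1$ put
\[
D_r=\{m\colon \{m,m+r\}\in\Gamma\},\qquad
D(r,C)=\{m\ge1\colon \{m,m+r\}\in\Gamma_{C\langle m\rangle}\}.
\]
\end{defn}

Thus $D(r,C)$ omits the positions that are read very late. Such positions may fill a large part of $\omega$ and still have no effect on the frequencies in $x\circ\tau$.

\begin{thm}\label{main}
An injective map $\tau\colon\omega\to\omega$ belongs to $\pre(b)$ if and only if the following three conditions hold.
\begin{enumerate}
\item\label{c1} $\displaystyle\lim_{C\to\infty}\limsup_{N\to\infty}\frac1N|\{n<N\colon \tau(n)\ge CN\}|=0$.
\item\label{c2} $\displaystyle\lim_{R\to\infty}\limsup_{N\to\infty}\frac1N|\{n<N\colon |\tau(n+1)-\tau(n)|>R\}|=0$.
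\item\label{c3} The set $D(r,C)$ is deterministic for all $r,C\ge1$.
\end{enumerate}
\end{thm}

\begin{cor}
An injective map which preserves normality in one base does so in every base. There is a permutation $\pi$ with $\pi(n)/n\to1$ which preserves normality although $\pi^{-1}$ does not.
\end{cor}

\begin{proof}
The three conditions do not mention $b$. For the second statement, apply Theorem~\ref{main} to the permutation of Theorem~\ref{jumps} below.
\end{proof}

\begin{rem}\label{near}
Suppose that $\tau(n)/n\to1$. Then (\ref{c1}) holds, and an edge $\{m,m+r\}$ is traversed at time $(1+o(1))m$. So $D(r,1)$ has density zero, and for $C\ge2$ the set $D(r,C)$ differs from $D_r$ by a set of density zero. In this case (\ref{c3}) says simply that every $D_r$ is deterministic.
\end{rem}

\begin{rem}
The proof that the conditions are sufficient needs (\ref{c3}) only for large $C$. Suppose $\tau$ is increasing with range $A$. Then (\ref{c1}) says that $A$ has positive lower density, and this implies (\ref{c2}). For $C\ge2$ the set $D(r,C)$ consists of the $m\ge 1$ in $A$ whose successor in $A$ is $m+r$. By (D1) and (D2), these sets are all deterministic exactly when $A$ is. So Theorem~\ref{main} contains the Kamae--Weiss theorem.
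\end{rem}

Lastly, we consider maps which need not be injective. For these we obtain a finitary criterion (Lemma~\ref{finitary}), but not a structural description like Theorem~\ref{main}. The next result shows that any such description would have to depend on the base.

\begin{thm}\label{bases}
For every $b\ge2$ we have $\pre(b+1)\subsetneq\pre(b)$.
\end{thm}

As defined, $\pre(b)$ is only seen to be coanalytic. It is in fact Borel, and we determine its exact level. In particular, the quantifier complexity of the conditions in Theorem~\ref{main} cannot be reduced.

\begin{thm}\label{complexity}
The set $\pre(b)$ is $\bp^0_3$-complete, and so is the set of permutations in $\pre(b)$.
\end{thm}

\section{A property of the jumps}

For an increasing map of positive lower density, determinism of the range is equivalent to determinism of the sets of times at which the various jumps occur. One might expect to be able to state (\ref{c3}) in terms of the jumps in general. Before turning to the proof of Theorem~\ref{main}, we show that this fails in both directions. The example is a combinatorial counterpart of the fact that orbit equivalence does not preserve entropy, which follows from H.~Dye's theorem \cite{Dye}.

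\begin{thm}\label{jumps}
There is a permutation $\pi$ of $\omega$ with $\pi(n)/n\to1$ such that both $\pi$ and $\sigma=\pi^{-1}$ satisfy (\ref{c1}) and (\ref{c2}), and:
\begin{itemize}
\item[(a)] $\pi$ satisfies (\ref{c3}), but $\{n\colon\pi(n+1)-\pi(n)=2\}$ is not deterministic;
\item[(b)] $\sigma$ violates (\ref{c3}), but $\{n\colon\sigma(n+1)-\sigma(n)=r\}$ is deterministic for every integer $r$.
\end{itemize}
\end{thm}

\begin{proof}
We define integers $h_j,K_j$ and permutations $p^j_0,\dots,p^j_{K_j-1}$ of $[0,h_j)$. Let $h_0=4$ and $K_0=2$. Let $p^0_0$ be the identity, and let $p^0_1$ exchange $1$ and $2$.

Given level $j$, take a large multiple $q$ of $K_j$ and put $h_{j+1}=qh_j$. For each word $u\in K_j^{\,q}$ in which all letters occur equally often, choose a permutation $\rho$ of $[0,q)$ with $\rho(t)\equiv u_t\pmod{K_j}$ for all $t$. The permutations of level $j+1$ are the maps
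\[
th_j+k\longmapsto\rho(t)h_j+p^j_{u_t}(k)\qquad(t<q,\ k<h_j),
\]
one for each $u$. Their number satisfies $K_{j+1}\ge K_j^{\,q}(q+1)^{-K_j}$. So we can choose $q$ with $\log_2K_{j+1}\ge(1-2^{-j-2})\,q\log_2K_j$. It follows that
\begin{equation}\label{many}
\log_2K_j\ge h_j/8\qquad\text{for all }j.
\end{equation}

Call $[sh_j,(s+1)h_j)$ the $s$th \emph{$j$-block}. Choose $0=M_0<M_1<\cdots$ such that $M_j$ is a multiple of $K_jh_j$ and $M_j\ge jh_j$. If the $s$th $j$-block lies in $[M_j,M_{j+1})$, let $\pi$ map it onto itself by a translate of $p^j_{s\bmod K_j}$. Then $\pi(n)/n\to1$ and $\sigma(n)/n\to1$, so both maps satisfy (\ref{c1}).

Fix $i$. By induction on the level, $\pi$ permutes the $i$-blocks beyond $M_i$. Moreover, if it maps the $t$th of them onto the $s$th, then
\begin{equation}\label{local}
\pi(th_i+k)=sh_i+p^i_{s\bmod K_i}(k)\qquad(k<h_i).
\end{equation}
We then say that the $t$th $i$-block has \emph{type} $s\bmod K_i$.

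By \eqref{local}, the jumps of $\pi$ and of $\sigma$ are smaller than $h_i$ outside a set of density $1/h_i$. This gives (\ref{c2}) for both maps. Outside such a set, the jump sequence of $\sigma$ also agrees with a sequence of period $K_ih_i$. Similarly, consider the edges of $\pi$. Those which lie inside an $i$-block of positions repeat with period $K_ih_i$, and each $i$-block contains only two endpoints of other edges. So each set $D_r$ for $\pi$ differs from a periodic set by a set of upper density at most $2/h_i$. Since $i$ is arbitrary, (D2) and Remark~\ref{near} give the positive assertions in (a) and (b).

Let $A=\{4t\colon\text{the $t$th $0$-block has type }1\}$. This set is the intersection of $4\omega$ with $\{n\colon\pi(n+1)-\pi(n)=2\}$. It is also the intersection of $4\omega$ with the set $D_2$ for $\sigma$. By (D1), it remains to show that $A$ is not deterministic.

By induction on $i$, the restriction of $\one_A$ to an $i$-block beyond $M_i$ determines, and is determined by, the type of the block. Every $(i+1)$-block beyond $M_{i+1}$ contains equally many $i$-blocks of each type. Now choose $m$ uniformly from $[0,N)$. The word $\one_A\res[m,m+2h_i)$ and the residue of $m$ modulo $h_i$ together determine the type of the first $i$-block starting at or after $m$. This type is asymptotically uniform on $K_i$ values. So for any limit point $\nu$ of the empirical measures of $\one_A$, the first $2h_i$ coordinates have entropy at least $\log_2K_i-\log_2h_i$. Letting $i\to\infty$ and using \eqref{many}, we get $h(\nu)\ge1/16$.
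\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin with sufficiency, which rests on disjointness, as it does for increasing maps \cite{Weiss}. The graph $\Gamma$ does not record the direction in which it is traversed. We get around this by showing that almost all of its long paths spell nearly normal words in both directions.

\begin{lem}\label{suff}
If an injective map $\tau$ satisfies (\ref{c1})--(\ref{c3}), then $\tau\in\pre(b)$.
\end{lem}

\begin{proof}
Fix $x\in\nor(b)$, $w\in b^k$ and $\epsilon>0$. Call a word of length $L\ge k$ \emph{bad} if the proportion of its $L-k+1$ subwords of length $k$ which equal $w$ differs from $b^{-k}$ by more than $\epsilon$. We choose parameters in the following order.
\begin{itemize}
\item By (\ref{c1}), take $C$ such that $|\{n<N\colon\tau(n)\ge CN\}|\le\epsilon N$ for large $N$.
\item By the law of large numbers, take $L$ such that the proportion $\rho$ of bad words in $b^L$ is less than $\epsilon/C$.
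\item By (\ref{c2}), take $R$ such that the times of the jumps larger than $R$ have upper density less than $\epsilon/L$.
\item Take an integer $C'\ge4/\epsilon$.
\end{itemize}
Let $G\subseteq\Gamma$ consist of the edges $\{m,m+r\}$ with $r\le R$ and $m\in D(r,C')$.

Let $f=(f_0,\dots,f_{L-1})$ range over the finitely many tuples of distinct integers with $f_0=0$ and $|f_{i+1}-f_i|\le R$. Let $P_f$ be the set of $m$ for which $m+f_0,\dots,m+f_{L-1}$ is a path in $G$. This set is deterministic by (\ref{c3}) and (D1). Since $G$ has degree at most $2$, each $m$ belongs to at most two of the sets $P_f$. Apply (D3) to each $P_f$ and sum over $f$. We find that the number of simple directed paths in $G$ with $L$ vertices which start in $[0,CN)$, and along which $x$ spells a bad word, is at most
\begin{equation}\label{badpaths}
2\rho CN+o(N)\le2\epsilon N+o(N).
\end{equation}

Call $n<N-L$ \emph{regular} if $\epsilon N\le\tau(n)<CN$ and the jumps at times $n,\dots,n+L-2$ have size at most $R$. Since $\tau$ is injective, all but $3\epsilon N+o(N)$ of the $n<N$ are regular. Let $n$ be regular and $N$ large. Each edge $\{m,m+r\}$ of the path $\tau(n),\dots,\tau(n+L-1)$ lies in $\Gamma_N$ and has $m\ge\epsilon N-LR\ge\epsilon N/2$. Hence $C'\langle m\rangle\ge N$, and the edge lies in $G$.

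By \eqref{badpaths}, the word $(x\circ\tau)\res[n,n+L)$ is therefore bad for at most $5\epsilon N+o(N)$ values $n<N$. The average over $n<N$ of the proportion of $w$ in this word is $F_N(w,x\circ\tau)+o(1)$. Hence
\[
\limsup_N|F_N(w,x\circ\tau)-b^{-k}|\le6\epsilon.\qedhere
\]
\end{proof}

To prove necessity we test $\tau$ on random sequences. If $X_n\in[0,1]$ are random variables and $\operatorname{Var}(\sum_{n<N}X_n)=O(N^{3/2})$, then $\frac1N\sum_{n<N}(X_n-\E X_n)\to0$ almost surely. This follows from Chebyshev's inequality and the Borel--Cantelli lemma along the fourth powers. So a random sequence $x$ is almost surely normal provided that, for every word $w$,
\begin{equation}\label{random}
\E F_N(w,x)\to b^{-|w|}\qquad\text{and}\qquad\operatorname{Var}(NF_N(w,x))=O(N^{3/2}).
\end{equation}
If this holds and $\tau\in\pre(b)$, then $\E F_N(w,x\circ\tau)\to b^{-|w|}$ by bounded convergence. In particular,
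\begin{equation}\label{delta}
\Delta_N:=\sum_{n<N}\Big(\Prob\big[x(\tau(n))=x(\tau(n+1))\big]-\frac1b\Big)=o(N).
\end{equation}

\begin{lem}\label{nec12}
Every injective $\tau\in\pre(b)$ satisfies (\ref{c1}) and (\ref{c2}).
\end{lem}

\begin{proof}
Suppose (\ref{c1}) fails. Then there are $\epsilon>0$ and integers $N_j\ge2N_{j-1}$ such that each set
\[
E_j=\{\tau(n)\colon n<N_j,\ \tau(n)\ge jN_j\}
\]
has at least $\epsilon N_j$ elements. Let $E=\bigcup_jE_j$. If $j$ is largest with $jN_j<M$, then $|E\cap[0,M)|\le2N_j\le2M/j$. So $E$ has density zero. Let $x$ vanish on $E$ and have independent uniform digits elsewhere. Then \eqref{random} holds, but $\E F_{N_j}(0,x\circ\tau)\ge\frac1b+\epsilon(1-\frac1b)$, a contradiction.

Suppose (\ref{c2}) fails. Then there are $\epsilon>0$, integers $N_1<N_2<\cdots$, and sets $Z_j\subseteq(N_{j-1},N_j)$ with $|Z_j|\ge\epsilon N_j/4$, such that $Z_j$ contains no two consecutive integers and $|\tau(n+1)-\tau(n)|>j$ for $n\in Z_j$. The pairs $\{\tau(n),\tau(n+1)\}$ with $n\in\bigcup_jZ_j$ are disjoint. Give both members of each pair the same uniform digit, independently for different pairs, and give all other positions independent uniform digits.

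For each $k$, only finitely many intervals of length $k$ contain one of the pairs. Also, the word on such an interval is independent of the words on all but $O(k^2)$ others. So \eqref{random} holds. However, every term of $\Delta_{N_j}$ is nonnegative, and the terms with $n\in Z_j$ equal $1-\frac1b$. This contradicts \eqref{delta}.
\end{proof}

That a sequence of positive entropy can be correlated with a normal sequence is the idea behind the necessity proofs of Kamae and Rauzy. We use it in the following finite form.

\begin{lem}\label{coupling}
Let $\alpha$ be a random word in $2^\ell$ with entropy $H$. There is a random word $z$, jointly distributed with $\alpha$, which is uniform on $b^\ell$ and satisfies
\[
\E\sum_{i<\ell}\alpha_i\Big(\one[z_i=0]-\frac1b\Big)\ge\frac{H^2}{4b\ell}.
\]
\end{lem}

\begin{proof}
Let $p_i=\Prob[\alpha_i=1\mid\alpha_0,\dots,\alpha_{i-1}]$. Given $\alpha$, choose the digits $z_i$ independently. Let $z_i=0$ with probability $(1+\alpha_i-p_i)/b$, let $z_i=1$ with probability $(1-\alpha_i+p_i)/b$, and let $z_i$ take each other value with probability $1/b$.

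Conditionally on $\alpha_0,\dots,\alpha_{i-1}$, the digits $z_0,\dots,z_{i-1}$ are independent of $\alpha_i$, and $\alpha_i-p_i$ has mean zero. So $z_i$ is uniform and independent of $z_0,\dots,z_{i-1}$.

The expectation in the statement equals $V/b$, where $V=\sum_i\E\,p_i(1-p_i)$. The entropy of a coin of bias $p$ is at most $2\sqrt{p(1-p)}$. By the chain rule and the Cauchy--Schwarz inequality, $H\le2\sqrt{\ell V}$.
\end{proof}

\begin{lem}\label{nec3}
Every injective $\tau\in\pre(b)$ satisfies (\ref{c3}).
\end{lem}

\begin{proof}
Suppose $D=D(r,C)$ is not deterministic. For $e\in\{0,1\}$ let $S_e=\{m\colon\lfloor m/r\rfloor\equiv e\pmod2\}$. By (D1), we can fix $e$ such that $a=\one_{D\cap S_e}$ is not deterministic. Put $I_j=[2^j,2^{j+1})$.

\begin{claim}
Along some infinite set $J$ of indices $j$, the measures $\mu_{a,I_j}$ converge to a measure $\nu$ with $h:=h(\nu)>0$.
\end{claim}

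\begin{proof}
Let $\mu=\lim_i\mu_{a,[0,N_i)}$ have positive entropy, and let $N_i\in I_{j_i}$. Passing to a subsequence, we may assume that $\mu_{a,I_{j_i-s}}\to\nu_s$ for every $s\ge0$. Then $\frac12\mu\le\sum_s2^{-s-1}\nu_s$. Since entropy is affine and bounded, some $\nu_s$ has positive entropy.
\end{proof}

Let $\ell$ be a multiple of $2r$. An \emph{$\ell$-cell} is an interval $[s,s+\ell)$ with $s\equiv er\pmod\ell$. It is a disjoint union of pairs $\{m,m+r\}$ with $m\in S_e$. For large $j$, select $\ell$ consecutive \emph{groups} in $I_j$, each consisting of the same number of consecutive $\ell$-cells, which together cover all but $O(\ell^2)$ points of $I_j$. For a group $\gamma$, let $H_\gamma$ be the entropy of the restriction of $a$ to a uniformly chosen cell of $\gamma$.

\begin{claim}\label{groups}
If $\ell$ is large, then for all large $j\in J$ the average of $H_\gamma$ over the $\ell$ groups is at least $h\ell/2$.
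\end{claim}

\begin{proof}
Average $\delta_{T^sa}$ over the left endpoints $s$ of all selected cells in $I_j$. Let $\nu'$ be any limit point of these averages as $j\to\infty$ in $J$. Then $\nu'$ is $T^\ell$-invariant and $\nu=\frac1\ell\sum_{i<\ell}T^i\nu'$. So $\nu'$ has entropy $h\ell$ with respect to $T^\ell$, and its first $\ell$ coordinates have entropy at least $h\ell$. Hence the restriction of $a$ to a uniformly chosen selected cell has entropy at least $h\ell-o(1)$. Conditioning on the group lowers this by at most $\log_2\ell$.
\end{proof}

Choose multiples $\ell_1<\ell_2<\cdots$ of $2r$ and indices $j_1<j_2<\cdots$ in $J$ such that the conclusion of Claim~\ref{groups} holds for each pair $(\ell_t,j_t)$ and
\[
j_t\ge\ell_t,\qquad j_t\ge j_{t-1}+t,\qquad 2^{j_t}>\max\{\tau(n)\colon n\le C2^{j_{t-1}}\}.
\]
From now on, \emph{cells} and \emph{groups} are the selected $\ell_t$-cells and groups in the intervals $I_{j_t}$.

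For each group $\gamma$, apply Lemma~\ref{coupling} to the restriction $\alpha$ of $a$ to a uniformly chosen cell of $\gamma$. For each cell $Q$ of $\gamma$, draw $z\res Q$ from the conditional law of $z$ given $\alpha=a\res Q$, independently for different cells. Let $u(0),u(1),\dots$ be uniform digits, independent of each other and of $z$. Put
\[
x(m+r)=u(m)+z(m)\bmod b\qquad\text{if $m\in S_e$ lies in a cell,}
\]
and put $x=u$ at all remaining positions. We call the pairs $\{m,m+r\}$ in this display \emph{linked}.

We check \eqref{random} for a word $w$ of length $k$. If $Q$ is a uniformly chosen cell of a group, then $z\res Q$ is uniform, and therefore so is $x\res Q$. So occurrences of $w$ inside the cells of any one group have expected frequency exactly $b^{-k}$. The same is true of occurrences which meet no cell. Since $\ell_t\to\infty$, the intervals of length $k$ in $[0,N)$ which cross the boundary of a cell number $o(N)$. At most one group is cut by $N$, and if it lies in $I_{j_t}$ its length is at most $N/\ell_t$. Hence $\E F_N(w,x)\to b^{-k}$. Different cells are independent, and those meeting $[0,N+k)$ have length $O(\log N)$. So the variance in \eqref{random} is $O(N\log N)$.

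Now take $N=C2^{j_t}$. Then $\Delta_N$ is a sum over the edges of $\Gamma_N$. An edge which is not a linked pair contributes $0$, because the digits at its ends involve different variables $u(m)$. A linked edge $\{m,m+r\}$ contributes $\Prob[z(m)=0]-\frac1b$. No edge of $\Gamma_N$ meets $I_{j_s}$ for $s>t$, and the linked pairs in the $I_{j_s}$ with $s<t$ number $o(N)$. By the definition of $D(r,C)$, a linked pair $\{m,m+r\}\subseteq I_{j_t}$ belongs to $\Gamma_N$ exactly when $a(m)=1$. Since $a$ vanishes off $S_e$,
\[
\Delta_N=\sum_{Q\subseteq I_{j_t}}\ \sum_{m\in Q}a(m)\Big(\Prob[z(m)=0]-\frac1b\Big)+o(N),
\]
where $Q$ runs over the cells. By Lemma~\ref{coupling}, the inner sum averages at least $H_\gamma^2/(4b\ell_t)$ over the cells of a group $\gamma$. By Claim~\ref{groups} and convexity, it averages at least $h^2\ell_t/(16b)$ over all cells in $I_{j_t}$. Therefore
\[
\Delta_N\ge\frac{h^2}{16b}\,2^{j_t}-o(N)=\Big(\frac{h^2}{16bC}-o(1)\Big)N,
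\]
which contradicts \eqref{delta}.
\end{proof}

Lemmas~\ref{suff}, \ref{nec12} and \ref{nec3} together prove Theorem~\ref{main}.

\section{Maps which may read a digit more than once}

In this section $\tau\in\omega^\omega$ is arbitrary. Theorem~\ref{bases} follows from the next two lemmas.

\begin{lem}
$\pre(b+1)\subseteq\pre(b)$.
\end{lem}

\begin{proof}
Let $\tau\in\pre(b+1)$, and let $y\in(b+1)^\omega$ have independent uniform digits. For each $i\ge1$, the average over $n<N$ of $\Prob[y(\tau(n))=y(\tau(n+i))]$ must tend to $1/(b+1)$. Hence $\{n\colon\tau(n)=\tau(n+i)\}$ has density zero.

Let $x\in\nor(b)$. Form $x'$ by replacing each digit of $x$ by the new digit $b$, independently with probability $1/(b+1)$. Then $x'$ satisfies \eqref{random} in base $b+1$. For $w\in b^k$, the previous paragraph gives
\[
\E F_N(w,x'\circ\tau)=\Big(\frac b{b+1}\Big)^kF_N(w,x\circ\tau)+o(1).
\]
The left side tends to $(b+1)^{-k}$, so $F_N(w,x\circ\tau)\to b^{-k}$.
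\end{proof}

To separate the bases we read the positions $b$ at a time, with a bias given by a determinant. An alphabet of only $b$ digits is too small to detect this bias.

\begin{lem}
There is a map $\tau\in\pre(b)\setminus\pre(b+1)$.
\end{lem}

\begin{proof}
Fix $y\in\nor(b+1)$, and put $f_i(m)=\one[y(m)=i]-\frac1{b+1}$ for $1\le i\le b$. Give each tuple $(m_1,\dots,m_b)\in[0,L)^b$ the weight
\[
L^{-b}\Big(1+\frac1{b!}\det\big(f_i(m_j)\big)_{1\le i,j\le b}\Big).
\]
These weights are nonnegative, and they sum to $1$ because the determinant is antisymmetric. Call this probability measure $\lambda_L$.

For a sequence $x$ and a digit $s$, let $v_L(s)\in\mathbb R^b$ have coordinates
\[
\frac1L\sum_{m<L}f_i(m)\,\one[x(m)=s]\qquad(1\le i\le b).
\]
By multilinearity of the determinant, the $\lambda_L$-probability that $x(m_1)\cdots x(m_b)=s_1\cdots s_b$ equals
\begin{equation}\label{det}
\prod_{j=1}^bF_L(s_j,x)+\frac1{b!}\det\big(v_L(s_1),\dots,v_L(s_b)\big).
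\end{equation}

Suppose $x\in\nor(b)$. If two of the $s_j$ are equal, the determinant in \eqref{det} vanishes. Otherwise the $s_j$ run through all $b$ digits. Then the columns sum to $(\frac1L\sum_{m<L}f_i(m))_i$, which tends to $0$ as $L\to\infty$. In both cases \eqref{det} tends to $b^{-b}$.

On the other hand, take $x=y$ and $s_j=j$. The entries of the matrix tend to $\frac{\delta_{ij}}{b+1}-\frac1{(b+1)^2}$, so its determinant tends to $(b+1)^{-b-1}$. In this case the limit of \eqref{det} is larger than $(b+1)^{-b}$.

Let $L_t=\lceil\log(t+2)\rceil$. Choose the tuples $(\tau(bt),\dots,\tau(bt+b-1))$ independently, with laws $\lambda_{L_t}$. For $x\in(b+1)^\omega$ and a word $w$ of length $bk$, let $Y_t$ be the indicator that $w$ occurs in $x\circ\tau$ at position $bt$. The variables $Y_0,\dots,Y_{n-1}$ depend on $x$ only through $x\res[0,L_{n+k})$, for which there are $n^{O(1)}$ possibilities. Within each residue class of $t$ modulo $k$ they are independent. By Hoeffding's inequality, a union bound and the Borel--Cantelli lemma, almost every $\tau$ satisfies
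\[
\frac1n\sum_{t<n}(Y_t-\E Y_t)\to0\qquad\text{for all $x$ and $w$ simultaneously.}
\]

Fix such a $\tau$. If $x\in\nor(b)$, then every word in $b^{bk}$ occurs in $x\circ\tau$ with frequency $b^{-bk}$ among the positions divisible by $b$. As $k$ is arbitrary, $x\circ\tau$ is normal. In $y\circ\tau$, the word $1\cdots b$ occurs among those positions with frequency larger than $(b+1)^{-b}$. This is impossible for a normal sequence, since normality to base $b+1$ implies simple normality to base $(b+1)^b$ (see \cite[Chapter~4]{Bugeaud}).
\end{proof}

We turn to Theorem~\ref{complexity}. Fix $y\in\nor(b)$. For $k\ge1$, choose $M_k$ such that $|b^kF_n(v,y)-1|\le1/k$ for all $v\in b^k$ and $n\ge M_k$. Let $G_k$ be the set of $x\in b^\omega$ such that $|b^kF_n(v,x)-1|\le1/k$ for all $v\in b^k$ and $n\ge M_k$. Summing over extensions gives the corresponding inequality for words shorter than $k$.

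\begin{lem}\label{finitary}
A map $\tau$ belongs to $\pre(b)$ if and only if
\begin{itemize}
\item[(i)] every fibre $\tau^{-1}(m)$ has density zero, and
\item[(ii)] for every word $w$ and every $\epsilon>0$ there is a $k$ such that
\[
\sup_{x\in G_k}|F_N(w,x\circ\tau)-b^{-|w|}|\le\epsilon\qquad\text{for all large }N.
\]
\end{itemize}
\end{lem}

\begin{proof}
Assume (i) and (ii), and let $x\in\nor(b)$. Given $w$ and $\epsilon$, take $k$ as in (ii). Replacing a sufficiently long initial segment of $x$ by that of $y$ produces an element of $G_k$. By (i), this changes $F_N(w,x\circ\tau)$ by $o(1)$. Hence $\tau\in\pre(b)$.

Conversely, let $\tau\in\pre(b)$. Changing one digit of a normal sequence leaves it normal, and (i) follows. Suppose (ii) fails for $w$ and $\epsilon$. Put $A_1=M_1$. Given $A_k$, use (i) and the failure of (ii) to choose $N_k\ge k$ and $x_k\in G_k$ such that
\[
|F_{N_k}(w,x_k\circ\tau)-b^{-|w|}|>\epsilon,\qquad
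|\{n<N_k+|w|\colon\tau(n)<A_k\}|\le\frac{\epsilon N_k}{2|w|}.
\]
Then choose $A_{k+1}$ larger than $M_{k+1}$, than $(k+1)A_k$, and than all $\tau(n)$ with $n<N_k+|w|$. Let $x$ agree with $x_k$ on $[A_k,A_{k+1})$ for every $k$.

Fix a word $v$, and let $n\in[A_k,A_{k+1})$ with $k$ large. We have $A_{k-1}\le n/k$, $x_{k-1}\in G_{k-1}$ and $x_k\in G_k$. Counting occurrences of $v$ separately on $[A_{k-1},A_k)$ and on $[A_k,n)$ gives $F_n(v,x)=b^{-|v|}+O(1/k)$. So $x$ is normal. But $|F_{N_k}(w,x\circ\tau)-b^{-|w|}|>\epsilon/2$ for all $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complexity}]
For fixed $w,\epsilon,k,N$, the inequality in (ii) depends on only finitely many values of $\tau$, so it defines a clopen subset of $\omega^\omega$. Thus (ii) is a $\bp^0_3$ condition, and so is (i). The permutations form a $G_\delta$ subset of $\omega^\omega$. Hence both sets in the theorem are $\bp^0_3$.

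For $a\in2^\omega$, let $\pi_a$ exchange $4m+1$ and $4m+2$ whenever $a(m)=1$, and fix every other point. The map $a\mapsto\pi_a$ is continuous, and each $\pi_a$ satisfies (\ref{c1}) and (\ref{c2}). Let $A=\{4m\colon a(m)=1\}$. The sets $D_r$ for $\pi_a$ are obtained from $A$ by sliding block codes, and $A=D_2\cap4\omega$. Also, $A$ is deterministic exactly when $a$ is, since the entropies of corresponding limit measures differ by a factor of $4$. By Theorem~\ref{main} and Remark~\ref{near}, $\pi_a\in\pre(b)$ if and only if $a$ is deterministic. The result now follows from \cite{AJM}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} A.~Abrams and T.~Downarowicz, \emph{Destruction of CPE-normality along deterministic sequences}, arXiv:2202.02662.

\bibitem{Agafonov} V.~N.~Agafonov, \emph{Normal sequences and finite automata}, Soviet Math. Dokl. \textbf{9} (1968), 324--325.

\bibitem{AJM} D.~Airey, S.~Jackson, and B.~Mance, \emph{Some complexity results in the theory of normal numbers}, Canad. J. Math. \textbf{74} (2022), 170--198.

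\bibitem{BDV} V.~Bergelson, T.~Downarowicz, and J.~Vandehey, \emph{Deterministic functions on amenable semigroups and a generalization of the Kamae--Weiss theorem on normality preservation}, arXiv:2004.02811.

\bibitem{Bugeaud} Y.~Bugeaud, \emph{Distribution modulo one and Diophantine approximation}, Cambridge University Press, 2012.

\bibitem{CV} O.~Carton and J.~Vandehey, \emph{Preservation of normality by non-oblivious group selection}, arXiv:1905.05801.

\bibitem{Dye} H.~A.~Dye, \emph{On groups of measure preserving transformations. I}, Amer. J. Math. \textbf{81} (1959), 119--159.

\bibitem{Furstenberg} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{Kamae} T.~Kamae, \emph{Subsequences of normal sequences}, Israel J. Math. \textbf{16} (1973), 121--149.

\bibitem{KW} T.~Kamae and B.~Weiss, \emph{Normal numbers and selection rules}, Israel J. Math. \textbf{21} (1975), 101--110.

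\bibitem{Kechris} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KL} H.~Ki and T.~Linton, \emph{Normal numbers and subsets of $\mathbb N$ with given densities}, Fund. Math. \textbf{144} (1994), 163--179.

\bibitem{Manai} C.~Manai, \emph{On normality preserving operations}, arXiv:2609.24665.

\bibitem{Rauzy} G.~Rauzy, \emph{Nombres normaux et processus d\'eterministes}, Acta Arith. \textbf{29} (1976), 211--225.

\bibitem{Wall} D.~D.~Wall, \emph{Normal numbers}, Ph.D. thesis, University of California, Berkeley, 1949.

\bibitem{Walters} P.~Walters, \emph{An introduction to ergodic theory}, Springer, 1982.

\bibitem{Weiss} B.~Weiss, \emph{Normal sequences as collectives}, Proc. Symp. on Topological Dynamics and Ergodic Theory, University of Kentucky, 1971.

\end{thebibliography}

\end{document}
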